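\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\dH}{\,\mathrm{d}\mathcal{H}^{d-1}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Div}{div}
\allowdisplaybreaks

\begin{document}

\title[The multi-phase crystalline Stefan problem]
{The multi-phase Stefan problem with crystalline surface tension}
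\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the solidification of a material with several components and several
phases, whose interfaces obey the Gibbs--Thomson law for convex, possibly
crystalline, surface energies. We construct global weak solutions in every
dimension and for all data of finite energy, without assuming that the
approximate surface energies converge. The result appears to be new for triple
junctions, even with isotropic energies, and for faceted crystals, even with
two phases. For a crystalline energy, convergence of the perimeters does not
imply convergence of the normals. We show that the balance of forces makes up
for this. The Gibbs--Thomson law holds with a Cahn--Hoffman vector field for all
convex energies in the plane, and in any dimension for differentiable, strictly
convex or cylindrical ones. In the remaining cases it holds with a
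Cahn--Hoffman stress, and it reduces to the usual crystalline law wherever the
interface is regular.

\vspace{5pt}
\noindent
\textbf{Mathematics Subject Classification (2020):}
35R35, 80A22, 49Q20, 74N05, 35D30.
\end{abstract}

\maketitle

\section{Introduction}
The Stefan problem with Gibbs--Thomson law describes a crystal that grows from
its melt as fast as latent heat and solute can diffuse away. Actual
solidification often has two features that the basic model lacks. An alloy
forms several solid phases, which meet the melt at triple junctions. Moreover,
many crystals have facets, so that their surface energy is not a differentiable
function of the normal.

Let $\Omega\subset\R^d$ be a bounded domain. We denote by
$\chi\colon\Omega\times[0,\infty)\to\{1,\dots,N\}$ the phase, by $\Gamma_{ij}$
the interface between the phases $i$ and $j$, and by $\nu_{ij}$ its normal,
pointing into phase $j$. The vector $e\in\R^m$ collects the conserved densities,
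such as energy and concentrations, and $u\in\R^m$ the conjugate potentials. The
system is
\begin{align}\label{eq:system}
\begin{cases}
\partial_t e=\Div\big(K_\chi(u)\nabla u\big) & \text{in }\Omega,\\
u=\nabla f_\chi(e) & \text{in }\Omega,
\end{cases}
\qquad
\begin{cases}
\Div_\Gamma z=\psi_i(u)-\psi_j(u) & \text{on }\Gamma_{ij},\\
z\in\partial\varphi_{ij}(\nu_{ij}) & \text{on }\Gamma_{ij}.
\end{cases}
\end{align}
Here $f_i$ is the free energy density of phase $i$, $\psi_i$ is its Legendre
transform, and $K_i$ is a mobility. The surface energy densities $\varphi_{ij}$
are convex, and $z$ is the Cahn--Hoffman vector. The potential $u$ is continuous
across interfaces and is prescribed on a part of $\partial\Omega$. The capillary
forces balance at junctions. Smooth solutions dissipate the energy
\begin{equation}\label{eq:energy}
\E(e,\chi)=\Per(\chi)+\int_\Omega f_\chi(e)\dx,\qquad
\Per(\chi)=\sum_{i<j}\int_{\Gamma_{ij}}\varphi_{ij}(\nu_{ij})\dH .
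\end{equation}

For two phases and isotropic surface tension, global weak solutions were
constructed by Luckhaus \cite{Luckhaus}; see also his preprint \cite{Luckhaus2}
on alloys. Anisotropic two-phase problems were treated by Almgren and Wang
\cite{AlmgrenWang}, Garcke and Schaubeck \cite{GarckeSchaubeck}, and Kraus
\cite{Kraus}. There the Gibbs--Thomson law is obtained for smooth, strictly
convex densities. For faceted crystals the problem was formulated by Gurtin and
Matias \cite{GurtinMatias}, and it has been studied numerically in
\cite{BGN,Pozar}. The existence results that we know concern special shapes,
such as polygons \cite{Rybka} or cylinders \cite{GigaRybka}. For three or more
phases, the results that we know \cite{BGS,GarckeSturzenhecker} concern the
quasi-static problem and assume, as in \cite{LuckStur}, that no surface energy
is lost in the limit of the approximation.

In this paper we prove that \eqref{eq:system} has global weak solutions, for any
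number of phases and components and without smoothness or strict convexity of
the $\varphi_{ij}$. No assumption is made on the approximations. The interfaces
have multiplicity one, and the energy inequality holds with the sharp constant.

Our starting point is the strategy that Kubin, Laux and Marveggio \cite{KLM}
use for the Verigin problem with phase transition, and that goes back to
\cite{Luckhaus}. Only the conserved density dissipates energy, so the phase can
be chosen by minimization at fixed density. This has two consequences. The phase
is almost minimal, which forces the surface energies to converge. In addition,
the density splits in only one way into a Sobolev potential and a phase, so that
its compactness in time passes to the phase. We keep both ideas, but we replace
the metric term of a minimizing movement by finitely many linear constraints.
The energy identity of a Galerkin scheme then takes the place of De Giorgi's
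interpolation.

For crystalline energies, convergence of the surface energies is not enough. The
usual next step is Reshetnyak's continuity theorem, which requires strict
convexity. It fails here, because a fine staircase can have the same energy as
the plane that it approximates. On the steps, both the normal and the
Cahn--Hoffman vector oscillate, and their product enters the first variation.
Our main new observation is that these oscillations are constrained. Convergence
of the energies confines the oscillating normals to one face of
$\{\varphi\le1\}$. The balance of forces makes the limiting stress tangential.
Together, the two facts force \emph{every} oscillating Cahn--Hoffman vector to
be admissible for the \emph{limiting} normal (Theorem~\ref{thm:closure}).

In most cases this gives the law with one Cahn--Hoffman vector at each point.
The exception arises for $d\geq3$, for instance at orientations that belong to
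an edge of a polyhedral Wulff shape. There the two kinds of steps may carry
different vectors, and we state the law in terms of the averaged stress. We show
that it implies the law of Bellettini, Novaga and Paolini \cite{BNP} on every
part of the interface that is regular in their sense. We do not know whether a
single vector can always be found on irregular parts with these orientations.

Crystalline mean curvature flow is by now well understood through the comparison
principle \cite{CMNP,GigaPozar}, but \eqref{eq:system} has no such principle.
Even for that flow, the recent construction in \cite{ADMS} identifies a
distributional curvature only for densities that are $C^1$ and strictly convex.
The tangency of the stress is the mechanism behind the rectifiability theorem of
De Philippis, De Rosa and Ghiraldin \cite{DDG} for $C^1$ integrands, and we take
this idea from there. Our argument needs a positive heat capacity. It does not
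remove the convergence assumption for the quasi-static problems of
\cite{BGS,GarckeSturzenhecker,EGN}.

Section~\ref{sec:model} describes the model and our assumptions. The scheme and
the results are stated in Section~\ref{sec:results}. We study the discrete
problem in Section~\ref{sec:discrete} and prove compactness in
Section~\ref{sec:compactness}. Section~\ref{sec:existence} contains the
existence proof, and Section~\ref{sec:closure} the stability of the
Gibbs--Thomson law.

\vspace{2mm}
\paragraph{\bfseries Notation.}
Let $d,N\ge2$ and $m\geq 1$. We write $\X$ for the set of maps
$\chi\colon\Omega\to\{1,\dots,N\}$ such that each $E_i=\{\chi=i\}$ has finite
perimeter in $\Omega$. Convergence in $\X$ refers to the distance
$\D(\chi,\chi')=|\{\chi\ne\chi'\}|$. We set
$\Gamma_{ij}=\Omega\cap\partial^*E_i\cap\partial^*E_j$, and $\nu_{ij}$ is the
outer normal of $E_i$. On $\Gamma=\bigcup_{i<j}\Gamma_{ij}$ we abbreviate
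$\varphi=\varphi_{ij}$ and $\nu=\nu_{ij}$ on the part $\Gamma_{ij}$. For a list
$(\theta_i)$ we write $\theta_\chi(x)=\theta_{\chi(x)}$. Our convention for
matrices is $(p\otimes z):\nabla\xi=p\cdot(\nabla\xi)z$. The norm of
$L^2(\Omega)$ is $\|\cdot\|$. We refer to \cite{AFP,Maggi} for sets of finite
perimeter.

\section{Derivation of the model}\label{sec:model}
The model is a sharp interface system for alloys of the type derived in
\cite{GNS}, without kinetic undercooling. In phase $i$ the flux of $e$ is
$-K_i(u)\nabla u$, where $u=\nabla f_i(e)$, or equivalently
$e=\nabla\psi_i(u)$. Let $V$ be the normal velocity of $\Gamma_{ij}$.
Conservation across the interface is the Stefan condition
\begin{equation}\label{eq:stefan}
\big(\nabla\psi_i(u)-\nabla\psi_j(u)\big)V
=\big(K_j(u)\nabla u|_{E_j}-K_i(u)\nabla u|_{E_i}\big)\nu_{ij}.
\end{equation}
It is contained in the first equation of \eqref{eq:system}, read in the sense of
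distributions.

The surface energy exerts the stress $T=\varphi(\nu)\Id-\nu\otimes z$. It is
tangential, that is, $T\nu=0$, because $z\cdot\nu=\varphi(\nu)$. If the
interfaces and the densities are smooth and $\tau$ is the outer conormal, then
\begin{equation}\label{eq:parts}
\int_{\Gamma_{ij}}T:\nabla\xi\dH
=\int_{\Gamma_{ij}}(\Div_\Gamma z)\,\xi\cdot\nu\dH
+\int_{\partial\Gamma_{ij}}\xi\cdot T\tau\dd\mathcal H^{d-2}.
\end{equation}
Herring's condition requires the forces $T\tau$ to sum to zero at a junction. On
$\partial\Omega$ we require $T\tau$ to be normal to the wall. By
\eqref{eq:parts}, these two conditions and the Gibbs--Thomson law in
\eqref{eq:system} are together equivalent to
\begin{equation}\label{eq:GT}
\int_\Gamma T:\nabla\xi\dH
=L(u,\chi;\xi):=\sum_{i=1}^N\int_{E_i}\Div\big(\psi_i(u)\xi\big)\dx
\qquad\text{for all }\xi\in\T,
\end{equation}
where $\T=\{\xi\in C^1(\overline\Omega;\R^d):\xi\cdot\nu_\Omega=0
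\text{ on }\partial\Omega\}$. Using \eqref{eq:stefan} and
$f_i(e)-u\cdot e=-\psi_i(u)$, we find
\[
\frac{\mathrm d}{\mathrm dt}\E(e,\chi)
=-\int_\Omega K_\chi(u)\nabla u:\nabla u\dx
+\sum_{i<j}\int_{\Gamma_{ij}}\big(\Div_\Gamma z-\psi_i(u)+\psi_j(u)\big)V\dH ,
\]
and the last sum vanishes.

\subsection{Our setting}
Let $\Omega$ be bounded, connected and of class $C^2$, and let
$\partial_D\Omega\subset\partial\Omega$ have positive $\Hd$-measure. We impose
$u=0$ on $\partial_D\Omega$ and zero flux on the rest of the boundary. Other
constant boundary values are reduced to this case by adding a linear function to
all $f_i$. We set
$\V=\{v\in H^1(\Omega;\R^m):v=0\text{ on }\partial_D\Omega\}$ and assume the
following, for some $\kappa\in(0,1]$.
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item\label{A1} The $\varphi_{ij}\colon\R^d\to[0,\infty)$, $i\neq j$, are
convex, positively one-homogeneous and positive away from $0$, and
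$\varphi_{ji}(p)=\varphi_{ij}(-p)$. For each $i<j$ there are numbers
$\theta^{ij}_1,\dots,\theta^{ij}_N$ with $\theta^{ij}_i=1$, $\theta^{ij}_j=0$
and
\begin{equation}\label{eq:nowetting}
\varphi_{ij}\big((\theta^{ij}_a-\theta^{ij}_b)p\big)<\varphi_{ab}(p)
\qquad\text{for }p\ne0,\ a<b,\ (a,b)\ne(i,j).
\end{equation}
\item\label{A2} The $f_i\in C^2(\R^m)$ satisfy
$\kappa\,\Id\le D^2f_i\le\kappa^{-1}\Id$. The latent heats do not vanish:
$\nabla\psi_i(u)\ne\nabla\psi_j(u)$ for all $u\in\R^m$ and $i\ne j$.
\item\label{A3} The linear maps $K_i(u)$ on $\R^{m\times d}$ are bounded and
continuous in $u$, and $K_i(u)A:A\ge\kappa|A|^2$.
\end{enumerate}
The bounds on the Hessian in \ref{A2} also hold for $\psi_i$. After adding a
common constant we may assume $f_i\ge0$. The classical Stefan problem
corresponds to $f_i(e)=\frac12|e-\ell_i|^2+g_i$ with distinct $\ell_i$.

\begin{remark}
Condition \eqref{eq:nowetting} prevents a third phase from wetting an interface.
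It is void for $N=2$. It holds if $\varphi_{ab}=\sigma_{ab}\varphi_0$ for a norm
$\varphi_0$ and surface tensions that satisfy the strict triangle inequalities.
Indeed, put $\sigma_{aa}=0$ and take
$\theta^{ij}_a=(\sigma_{ij}+\sigma_{aj}-\sigma_{ai})/(2\sigma_{ij})$. It also
holds for unrelated anisotropies whose values on the unit sphere all lie in one
interval $[\sigma,2\sigma)$. In that case take $\theta^{ij}_a=\frac12$ for
$a\ne i,j$.
\end{remark}

\section{Minimization problem and main results}\label{sec:results}
We first give a meaning to \eqref{eq:GT} for a density $\varphi$ that is only
convex. Let $W=\{z:z\cdot p\le\varphi(p)\text{ for all }p\}$ be its Wulff shape.
For a unit vector $\nu$ we have
$\partial\varphi(\nu)=\{z\in W:z\cdot\nu=\varphi(\nu)\}$, and we set
\[
C(\nu)=\{p\in\R^d:z\cdot p=\varphi(p)\text{ for all }z\in\partial\varphi(\nu)\}.
\]
This is a closed convex cone that contains $\nu$, and $\varphi$ is linear on it.

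\begin{definition}\label{def:GT}
A \emph{Cahn--Hoffman stress} for $\varphi$ at $\nu$ is a matrix
\begin{equation}\label{eq:stress}
T=\varphi(\nu)\Id-\sum_\alpha p_\alpha\otimes z_\alpha,\qquad
p_\alpha\in C(\nu),\quad \sum_\alpha p_\alpha=\nu,\quad
z_\alpha\in\partial\varphi(\nu),
\end{equation}
where the sums are finite. A pair $(u,\chi)\in\V\times\X$ satisfies the
\emph{Gibbs--Thomson law} if \eqref{eq:GT} holds for a measurable field $T$ that
is a Cahn--Hoffman stress for $\varphi_{ij}$ at $\nu_{ij}$, $\Hd$-a.e.\ on
$\Gamma_{ij}$, for all $i<j$.
\end{definition}

Such stresses are uniformly bounded and satisfy $T\nu=0$. We call $\nu$
\emph{exceptional} if $\varphi$ is not differentiable at $\nu$ and $C(\nu)$ is
not a ray. If $\nu$ is not exceptional, then either all $z_\alpha$ coincide or
all $p_\alpha$ are nonnegative multiples of $\nu$. In both cases
\begin{equation}\label{eq:rankone}
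T=\varphi(\nu)\Id-\nu\otimes z\qquad\text{for one vector }z\in\partial\varphi(\nu).
\end{equation}

\begin{remark}\label{rem:exceptional}
There are no exceptional directions in the following cases.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $d=2$. If $z\neq z'$ lie in $\partial\varphi(\nu)$, then $C(\nu)$ lies in
the line $(z-z')^\perp$.
\item $\varphi$ is differentiable away from $0$.
\item $\{\varphi\le1\}$ is strictly convex. Then the convex set
$C(\nu)\cap\{\varphi=1\}$ is a point.
\item $W$ is a circular cylinder, that is,
$\varphi(p)=\sigma|(p_1,\dots,p_{d-1})|+\sigma'|p_d|$. Then $C(\nu)$ is a ray if
$\nu$ is horizontal or vertical, and $\varphi$ is differentiable at all other
$\nu$.
\end{enumerate}
If $W$ is a polytope, the normals of its facets are not exceptional. For $d=3$
the exceptional directions are those for which $\partial\varphi(\nu)$ is an edge
of $W$.
\end{remark}

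We turn to the scheme. Let $X_1\subset X_2\subset\dots$ be finite-dimensional
subspaces of $\V$ with dense union, and let $\Pi_k$ be the $L^2$-orthogonal
projection onto $X_k$. For $c\in X_k$ and $\chi\in\X$, the function
$w\mapsto\int_\Omega(c\cdot w-\psi_\chi(w))\dx$ is strongly concave on $X_k$.
Its maximizer $u=U(c,\chi)$ is characterized by $\Pi_k\nabla\psi_\chi(u)=c$. By
Fenchel's inequality,
\begin{equation}\label{eq:duality}
B(c,\chi):=\int_\Omega\big(c\cdot u-\psi_\chi(u)\big)\dx
=\min\Big\{\int_\Omega f_\chi(e)\dx:\Pi_ke=c\Big\},
\end{equation}
and the minimum is attained exactly at $e=\nabla\psi_\chi(u)$. The function
$B(\cdot,\chi)$ is of class $C^1$. Its gradient is $U(\cdot,\chi)$, which is
$\kappa^{-1}$-Lipschitz in $L^2$.

Fix $e_0\in L^2(\Omega;\R^m)$, $\chi_0\in\X$, a time step $h>0$ and a parameter
$\Lambda>0$. Write $\E_0=\E(e_0,\chi_0)$ and $t_n=nh$. We define a continuous
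curve $c^k$ in $X_k$, starting from $c^k(0)=\Pi_ke_0$. Given $c^k(t_{n-1})$ and
$\chi_{n-1}$, choose
\begin{equation}\label{eq:minpb}
(e_n,\chi_n)\in\operatorname*{arg\,min}
\big\{\E(e,\chi)+\Lambda\,\D(\chi,\chi_{n-1})^2:
\chi\in\X,\ \Pi_ke=c^k(t_{n-1})\big\}.
\end{equation}
On $[t_{n-1},t_n)$ we freeze $\chi^k=\chi_n$ and solve the ordinary differential
equation
\begin{equation}\label{eq:galerkin}
\int_\Omega\partial_tc^k\cdot w\dx
+\int_\Omega K_{\chi^k}(u^k)\nabla u^k:\nabla w\dx=0
\quad\text{for all }w\in X_k,\qquad u^k=U(c^k,\chi^k).
\end{equation}
Finally, we set $e^k=\nabla\psi_{\chi^k}(u^k)$, so that $\Pi_ke^k=c^k$ and
$e^k(t_{n-1})=e_n$.

Problem \eqref{eq:minpb} has a solution by the direct method. Indeed, sets of
bounded energy are relatively weakly compact in $e$ and relatively compact in
$\chi$, and $\E$ is lower semicontinuous by Lemma~\ref{lem:lsc}. The quadratic
penalty is modeled on the one that Dal Maso and Toader \cite{DalMasoToader} use
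in fracture. Its purpose is to keep a metastable initial partition from being
discarded; see \cite{Roger} for a discussion of this drawback of global
minimization.

\begin{theorem}\label{thm:main}
Assume \ref{A1}--\ref{A3}, and let $e_0\in L^2(\Omega;\R^m)$, $\chi_0\in\X$ and
$\Lambda>0$. For suitable time steps $h_k\to0$, a subsequence of
$(e^k,u^k,\chi^k)$ converges to a triple $(e,u,\chi)$ with the following
properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The map $e\colon[0,\infty)\to L^2$ is weakly continuous, $e(0)=e_0$, and
$u=\nabla f_\chi(e)\in L^2(0,\infty;\V)$. For almost every $t$ we have
$\chi(t)\in\X$ and
\[
\|e^k(t)-e(t)\|+\|u^k(t)-u(t)\|+\D(\chi^k(t),\chi(t))\to0,\qquad
\Per(\chi^k(t))\to\Per(\chi(t)).
\]
\item For all $\zeta\in C^1_c([0,\infty);\V)$,
\begin{equation}\label{eq:balance}
\int_0^\infty\!\!\int_\Omega
\big(K_\chi(u)\nabla u:\nabla\zeta-e\cdot\partial_t\zeta\big)\dx\dt
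=\int_\Omega e_0\cdot\zeta(0)\dx .
\end{equation}
\item For almost every $t$, the pair $(u(t),\chi(t))$ satisfies the
Gibbs--Thomson law. In particular, if $d=2$, or more generally if no
$\varphi_{ij}$ has exceptional directions, there are measurable fields
$z_{ij}\in\partial\varphi_{ij}(\nu_{ij})$ such that, for all $\xi\in\T$,
\begin{equation}\label{eq:GTvector}
\sum_{i<j}\int_{\Gamma_{ij}}
\big(\varphi_{ij}(\nu_{ij})\Div\xi-\nu_{ij}\cdot(\nabla\xi)z_{ij}\big)\dH
=\sum_{i}\int_{E_i}\Div\big(\psi_i(u)\xi\big)\dx .
\end{equation}
\item There is a null set of times outside of which, for $0<s<t$,
\begin{equation}\label{eq:dissipation}
\E(e(t),\chi(t))+\int_s^t\!\!\int_\Omega K_\chi(u)\nabla u:\nabla u\dx\dd t'
\le\E(e(s),\chi(s)).
\end{equation}
The same holds for $s=0$ with right-hand side $\E_0$.
\item Suppose that $\E(e_0,\chi')>\E_0$ whenever $0<\D(\chi',\chi_0)\le2r$, and
that $\Lambda>\E_0/r^2$. Then $e(t)\to e_0$ in $L^2$ and $\chi(t)\to\chi_0$ as
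$t\to0$ outside a null set.
\end{enumerate}
\end{theorem}

As in \cite{Luckhaus}, the phase and the potential may jump in time, and only
$e$ is continuous. For data that are not stable in the sense of (v), such a jump
may occur at $t=0$. For isotropic densities, $z_{ij}=\sigma_{ij}\nu_{ij}$, and
\eqref{eq:GTvector} is the usual $BV$ form of the Gibbs--Thomson law with
Young's law at the junctions.

Part (iii) rests on the following stability result, which does not refer to the
scheme.

\begin{theorem}\label{thm:closure}
Assume \ref{A1} and \ref{A2}. Let $u^k\rightharpoonup u$ in $\V$,
$\chi^k\to\chi$ in $\X$, and $\Per(\chi^k)\to\Per(\chi)$. Suppose that there are
measurable fields $z^k\in\partial\varphi(\nu^k)$ on the interfaces $\Gamma^k$ of
$\chi^k$, and numbers $\varepsilon_k\to0$, such that
\begin{equation}\label{eq:approxGT}
\Big|\int_{\Gamma^k}\big(\varphi(\nu^k)\Id-\nu^k\otimes z^k\big):\nabla\xi\dH
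-L(u^k,\chi^k;\xi)\Big|\le\varepsilon_k\|\xi\|_\infty
\quad\text{for all }\xi\in\T .
\end{equation}
Then $(u,\chi)$ satisfies the Gibbs--Thomson law.
\end{theorem}

\begin{remark}
The limit of the stresses need not have the form \eqref{eq:rankone}. Let
$\varphi(p)=|p_1|+|p_2|+|p_3|$, and approximate the plane $\{x_1+x_2=0\}$ by
staircases with normals $p^1=(1,0,0)$ and $p^2=(0,1,0)$. Take $z^1=(1,1,1)$ on
the steps of the first kind and $z^2=(1,1,-1)$ on the others. The stresses are
divergence-free, and the energies converge locally. The limit stress is
$\sqrt2\,\Id-(p^1\otimes z^1+p^2\otimes z^2)/\sqrt2$. This example does not
exclude that another stress of the form \eqref{eq:rankone} works.
\end{remark}

Exceptional directions cause no loss of information on regular interfaces. The
next statement uses the class of Lipschitz $\varphi$-regular surfaces of
\cite{BNP}. Identity \eqref{eq:BNP} is the weak form of
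$\Div_\Gamma z=\psi_i(u)-\psi_j(u)$ used there.

\begin{proposition}\label{prop:consistency}
Let $(u,\chi)$ satisfy the Gibbs--Thomson law. Suppose that an open set
$O\subset\Omega$ contains only the phases $i<j$, and that they are separated in
$O$ by a Lipschitz graph $\Sigma$. Suppose also that there is a Lipschitz field
$z_0\colon\Sigma\to\R^d$ with $z_0\in\partial\varphi(\nu)$ a.e. Then there is a
measurable field $z\in\partial\varphi(\nu)$ on $\Sigma$ such that, for all
$\zeta\in C^1_c(O)$,
\begin{equation}\label{eq:BNP}
\int_\Sigma\big(\zeta\Div_\Sigma z_0+(z_0-z)\cdot\nabla_\Sigma\zeta\big)
\varphi(\nu)\dH
=\int_\Sigma\zeta\big(\psi_i(u)-\psi_j(u)\big)\varphi(\nu)\dH .
\end{equation}
\end{proposition}

\begin{proof}
Extend $z_0$ to a Lipschitz field on $\R^d$, and test \eqref{eq:GT} with
mollifications of $\zeta z_0$. Since $T\nu=0$, only the tangential gradients
appear, and these converge weakly-$*$ in $L^\infty(\Sigma)$. By the divergence
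theorem and $z_0\cdot\nu=\varphi(\nu)$, the right-hand side of \eqref{eq:BNP}
therefore equals
\[
\int_\Sigma\big(\zeta\,T:\nabla_\Sigma z_0+z_0\cdot T\nabla_\Sigma\zeta\big)\dH .
\]
Let $x$ be a point at which $z_0$ is tangentially differentiable,
$z_0(x)\in\partial\varphi(\nu(x))$, and $T(x)$ has the form \eqref{eq:stress}.
The field $z_0$ takes values in $W$, and
$p_\alpha\cdot z_0(x)=\varphi(p_\alpha)$. Hence $p_\alpha\cdot z_0$ has a
maximum at $x$, so that $(p_\alpha\otimes z_\alpha):\nabla_\Sigma z_0(x)=0$.
This gives $T:\nabla_\Sigma z_0=\varphi(\nu)\Div_\Sigma z_0$. Moreover,
\[
z:=z_0-\frac{T^\top z_0}{\varphi(\nu)}
=\sum_\alpha\frac{\varphi(p_\alpha)}{\varphi(\nu)}\,z_\alpha
\]
is a convex combination of the $z_\alpha$. Thus $z\in\partial\varphi(\nu)$ and
$z_0\cdot T\nabla_\Sigma\zeta=\varphi(\nu)(z_0-z)\cdot\nabla_\Sigma\zeta$.
\end{proof}

\section{Time-discrete problem}\label{sec:discrete}
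From now on, $C$ denotes constants that may depend on the data and on $\Lambda$,
but not on $k$ or $h$. For $t\in[t_{n-1},t_n)$ we set
\[
\bar u^k(t)=u^k(t_{n-1}),\qquad \bar e^k(t)=e_n,\qquad
\delta^k(t)=\D(\chi_n,\chi_{n-1}).
\]

\begin{lemma}[Discrete energy inequality]\label{lem:energy}
The scheme is defined for all times. For $0\le s\le t$,
\begin{equation}\label{eq:discdiss}
\E(e^k(t),\chi^k(t))
+\int_s^t\!\!\int_\Omega K_{\chi^k}(u^k)\nabla u^k:\nabla u^k\dx\dd t'
\le\E(e^k(s),\chi^k(s))\le\E_0 .
\end{equation}
Moreover, $\Lambda\sum_n\D(\chi_n,\chi_{n-1})^2\le\E_0$, and there is a constant
$C_k$, independent of $h$, such that $\|u^k(t)-\bar u^k(t)\|_{H^1}\le C_kh$ for
all $t$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:galerkin} has a local solution by Peano's theorem. On
$[t_{n-1},t_n)$ we have $\E(e^k,\chi^k)=\Per(\chi_n)+B(c^k,\chi_n)$. Testing
\eqref{eq:galerkin} with $u^k$ gives
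\[
\frac{\mathrm d}{\mathrm dt}\E(e^k,\chi^k)=\int_\Omega\partial_tc^k\cdot u^k\dx
=-\int_\Omega K_{\chi^k}(u^k)\nabla u^k:\nabla u^k\dx .
\]
This bounds $\|c^k\|\le\|e^k\|$, so the solution extends up to $t_n$. In
\eqref{eq:minpb} we compare with the left limit of $(e^k,\chi^k)$ at $t_{n-1}$,
or with $(e_0,\chi_0)$ if $n=1$. This shows that the energy drops at $t_{n-1}$
by at least $\Lambda\D(\chi_n,\chi_{n-1})^2$. Summation gives the first two
estimates.

The energy bounds $\|u^k(t)\|$, and all norms on $X_k$ are equivalent. By
\eqref{eq:galerkin}, $\|\partial_tc^k\|$ is then bounded by a constant that does
not depend on $h$. The last estimate follows because $U(\cdot,\chi_n)$ is
$\kappa^{-1}$-Lipschitz.
\end{proof}

We now fix $h=h_k\le1/k$ so small that $C_kh_k\le1/k$. Then
\begin{equation}\label{eq:lag}
\sup_t\big(\|u^k-\bar u^k\|_{H^1}+\|e^k-\bar e^k\|\big)\le\frac Ck,\qquad
\int_0^\infty(\delta^k)^2\dt\le\frac Ck .
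\end{equation}

\begin{lemma}[Euler--Lagrange equation]\label{lem:EL}
For every $t$, the pair $(\bar u^k(t),\chi^k(t))$ satisfies \eqref{eq:approxGT}
with some measurable $z^k\in\partial\varphi(\nu^k)$ and with
$\varepsilon_k=C\delta^k(t)$.
\end{lemma}

\begin{proof}
Let $t\in[t_{n-1},t_n)$, and write $\chi=\chi_n$, $u=\bar u^k(t)$,
$c=c^k(t_{n-1})$ and $\delta=\delta^k(t)$. Let $\Phi_s$ be the flow of
$\xi\in\T$. It consists of $C^1$-diffeomorphisms of $\overline\Omega$, and
$\nabla\Phi_s=\Id+s\nabla\xi+o(s)$ uniformly. Set
$\chi^{(s)}=\chi\circ\Phi_s^{-1}$ for $s>0$. For $v\in W^{1,1}(\Omega)$ and
measurable $E\subset\Omega$,
\begin{equation}\label{eq:transport}
\int_{\Phi_s(E)}v\dx=\int_Ev\dx+s\int_E\Div(v\xi)\dx+o(s).
\end{equation}
This is clear for smooth $v$. It extends by density, since the two volume
integrals of $v$ differ by at most $C_\xi s\|v\|_{W^{1,1}}$.

\emph{Bulk energy.} Let $r_s=c-\Pi_k\nabla\psi_{\chi^{(s)}}(u)\in X_k$. We apply
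\eqref{eq:transport} to $v=\nabla\psi_i(u)\cdot w\in W^{1,1}$, where $w$ runs
through a basis of $X_k$, and obtain $\|r_s\|=O(s)$. The function
$e^{(s)}=\nabla\psi_{\chi^{(s)}}(u)+r_s$ satisfies the constraint in
\eqref{eq:minpb}. By Taylor's formula and Fenchel's identity,
\[
f_{\chi^{(s)}}(e^{(s)})\le u\cdot e^{(s)}-\psi_{\chi^{(s)}}(u)+\frac{|r_s|^2}{2\kappa}.
\]
We have $\int_\Omega u\cdot e^{(s)}\dx=\int_\Omega u\cdot c\dx$. Hence
\eqref{eq:duality}, together with \eqref{eq:transport} for $v=\psi_i(u)$, yields
\[
\int_\Omega f_{\chi^{(s)}}(e^{(s)})\dx
\le\int_\Omega f_\chi(e_n)\dx-sL(u,\chi;\xi)+o(s).
\]

\emph{Surface energy.} By \cite[Proposition 17.1]{Maggi},
$\Per(\chi^{(s)})=\int_\Gamma\varphi((\operatorname{cof}\nabla\Phi_s)\nu)\dH$,
and $\operatorname{cof}\nabla\Phi_s=\Id+s(\Div\xi\,\Id-\nabla\xi^\top)+o(s)$.
The directional derivative of $\varphi$ at $\nu$ is the support function of
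$\partial\varphi(\nu)$. By dominated convergence,
\[
\Per(\chi^{(s)})=\Per(\chi)+sQ(\xi)+o(s),\qquad
Q(\xi)=\int_\Gamma\max_{z\in\partial\varphi(\nu)}
\big(\varphi(\nu)\Id-\nu\otimes z\big):\nabla\xi\dH .
\]

\emph{Penalty.} For smooth $v$ we have
$\|v\circ\Phi_s^{-1}-v\|_{L^1}\le(s+o(s))\|\xi\|_\infty\|\nabla v\|_{L^1}$, with
$o(s)$ independent of $v$. By approximation this extends to the indicator
functions of the phases. Since $\Per(\chi)\le\E_0$, we get
$\D(\chi^{(s)},\chi)\le Cs\|\xi\|_\infty$ for small $s$. The penalty therefore
increases by at most $C\delta s\|\xi\|_\infty+O(s^2)$.

By minimality, we conclude that
\begin{equation}\label{eq:onesided}
L(u,\chi;\xi)\le Q(\xi)+C\delta\|\xi\|_\infty\qquad\text{for all }\xi\in\T .
\end{equation}
Consider the set $\mathcal C$ of linear functionals on $\T$ of the form
\[
\xi\mapsto\int_\Gamma\big(\varphi(\nu)\Id-\nu\otimes z\big):\nabla\xi\dH+R(\xi),
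\]
where $z$ is a measurable selection of $\partial\varphi(\nu)$ and $R$ is linear
with $|R(\xi)|\le C\delta\|\xi\|_\infty$. The selections form a convex, weakly
compact subset of $L^2(\Gamma;\R^d)$. Thus $\mathcal C$ is convex and compact in
the topology of pointwise convergence. Choosing the maximizer in $Q(\xi)$
measurably, we see that the support function of $\mathcal C$ is the right-hand
side of \eqref{eq:onesided}. By the Hahn--Banach theorem,
$L(u,\chi;\cdot)\in\mathcal C$.
\end{proof}

The next lemma is the counterpart of the almost minimizing property in
\cite{Luckhaus,KLM}. It contains no factor that degenerates as $k\to\infty$.

\begin{lemma}[Almost minimality]\label{lem:almost}
For every $t$ and every $\chi'\in\X$,
\begin{equation}\label{eq:almost}
\Per(\chi^k)\le\Per(\chi')
+\int_\Omega\big(f_{\chi'}(\bar e^k)-f_{\chi^k}(\bar e^k)\big)\dx
+\Lambda\big(\D(\chi',\chi^k)+\delta^k\big)^2 .
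\end{equation}
\end{lemma}

\begin{proof}
The pair $(e_n,\chi')$ is admissible in \eqref{eq:minpb}, and
$\D(\chi',\chi_{n-1})\le\D(\chi',\chi_n)+\D(\chi_n,\chi_{n-1})$.
\end{proof}

\section{Compactness}\label{sec:compactness}
By Lemma~\ref{lem:energy} and Poincar\'e's inequality on $\V$,
\begin{equation}\label{eq:bounds}
\sup_t\big(\|e^k(t)\|+\|u^k(t)\|+\Per(\chi^k(t))\big)
+\int_0^\infty\|u^k\|_{H^1}^2\dt\le C .
\end{equation}
We begin with the conserved density, which is the only variable for which the
scheme gives continuity in time.

\begin{lemma}\label{lem:weak}
There are a subsequence and a weakly continuous map $e\colon[0,\infty)\to L^2$
with $e(0)=e_0$ such that $e^k(s_k)\rightharpoonup e(t)$ in $L^2$ whenever
$s_k\to t$.
\end{lemma}

\begin{proof}
Let $w\in X_l$ and $k\ge l$. Then
$\int_\Omega e^k\cdot w\dx=\int_\Omega c^k\cdot w\dx$. By \eqref{eq:galerkin}
and \eqref{eq:bounds},
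\[
\Big|\int_\Omega\big(e^k(t)-e^k(s)\big)\cdot w\dx\Big|
\le C\|\nabla w\|\,|t-s|^{1/2},\qquad
\int_\Omega e^k(0)\cdot w\dx=\int_\Omega e_0\cdot w\dx .
\]
The space $\bigcup_lX_l$ is dense in $L^2$, and $e^k$ is bounded in $L^2$. The
claim follows from the Arzel\`a--Ascoli theorem and a diagonal argument.
\end{proof}

The density determines both the potential and the phase. The following lemma is
a version for several phases and components of the splitting principle in
\cite{Luckhaus,KLM}.

\begin{lemma}[Unique splitting]\label{lem:splitting}
Let $u,u'\in\V$ and $\chi,\chi'\in\X$ satisfy
$\nabla\psi_\chi(u)=\nabla\psi_{\chi'}(u')$ almost everywhere. Then $u=u'$ and
$\chi=\chi'$.
\end{lemma}

\begin{proof}
Let $A=\{\chi\ne\chi'\}$. Outside $A$ we have $u=u'$, since each $\nabla\psi_i$
is injective. On $\{\chi=i,\chi'=j\}$ with $i\ne j$ we have
\[
|\nabla\psi_i(u)-\nabla\psi_j(u)|=|\nabla\psi_j(u')-\nabla\psi_j(u)|
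\le\kappa^{-1}|u-u'| .
\]
By \ref{A2}, for every $R>0$ there is $\gamma_R>0$ such that
$|u-u'|\ge\gamma_R$ on $A\cap\{|u|\le2R\}$. Let $\beta_R\colon\R^m\to[0,1]$ be a
$\frac1R$-Lipschitz function that equals $1$ on $B_R$ and $0$ outside $B_{2R}$.
The function
\[
v_R=\beta_R(u)\min\{|u-u'|/\gamma_R,1\}
\]
belongs to $H^1(\Omega)$ and vanishes on $\partial_D\Omega$. It equals
$\beta_R(u)$ on $A$ and $0$ outside $A$. By the locality of the gradient,
$|\nabla v_R|\le|\nabla u|/R$ almost everywhere. Poincar\'e's inequality gives
$|A\cap\{|u|\le R\}|\le C\|\nabla u\|^2/R^2$. Letting $R\to\infty$, we obtain
$|A|=0$.
\end{proof}

\begin{proposition}\label{prop:strong}
There are $u\in L^2(0,\infty;\V)$, a measurable $\chi$ and a further subsequence
such that $u^k\rightharpoonup u$ in $L^2(0,\infty;\V)$ and, for almost every
$t$, we have $\chi(t)\in\X$, $e(t)=\nabla\psi_{\chi(t)}(u(t))$, and
\begin{equation}\label{eq:strong}
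\|e^k(t)-e(t)\|+\|u^k(t)-u(t)\|+\D(\chi^k(t),\chi(t))+\delta^k(t)\to0 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $t$, and consider any subsequence along which $u^k(t)$ is bounded in $H^1$.
By Rellich's theorem and compactness in $BV$, it has a further subsequence along
which $u^k(t)\to\tilde u\in\V$ in $L^2$ and $\chi^k(t)\to\tilde\chi\in\X$. Along
it, $e^k(t)\to\nabla\psi_{\tilde\chi}(\tilde u)$ in $L^2$. By
Lemma~\ref{lem:weak}, this limit is $e(t)$. By Lemma~\ref{lem:splitting}, the
pair $(\tilde u,\tilde\chi)$ does not depend on the subsequence.

For $R>0$ and $t_*>0$, let $I_k=\{t\in(0,t_*):\|u^k(t)\|_{H^1}\le R\}$, and set
\[
\Delta_{kl}(t)=\|u^k(t)-u^l(t)\|+\D(\chi^k(t),\chi^l(t))\le C .
\]
We have just shown that $\mathbf 1_{I_k\cap I_l}(t)\Delta_{kl}(t)\to0$ as
$k,l\to\infty$, for every $t$. By \eqref{eq:bounds},
$|(0,t_*)\setminus I_k|\le C/R^2$. Dominated convergence therefore gives
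\[
\limsup_{k,l\to\infty}\int_0^{t_*}\Delta_{kl}\dt\le\frac C{R^2}.
\]
Since $R$ is arbitrary, $u^k$ is a Cauchy sequence in $L^1(0,t_*;L^2)$, and
$\chi^k$ is a Cauchy sequence in $L^1(\Omega\times(0,t_*))$. Recalling
\eqref{eq:lag}, we pass to a diagonal subsequence along which $u^k(t)$,
$\chi^k(t)$ and $\delta^k(t)$ converge for almost every $t>0$. Then
$e^k(t)=\nabla\psi_{\chi^k(t)}(u^k(t))$ converges strongly as well. The
remaining claims follow from \eqref{eq:bounds}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Existence of weak solutions}
\label{sec:existence}
We work along the subsequence of Proposition~\ref{prop:strong}. We call $t$
\emph{good} if the conclusions of that proposition hold at $t$ and
$\liminf_k\|u^k(t)\|_{H^1}<\infty$. By \eqref{eq:bounds} and Fatou's lemma,
almost every $t$ is good.

\subsection{The balance law \eqref{eq:balance}}
Let $\zeta=\eta(t)w$ with $\eta\in C_c^1([0,\infty))$ and $w\in X_l$. The curve
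$c^k$ is continuous and piecewise $C^1$. For $k\ge l$, integration by parts in
\eqref{eq:galerkin} shows that $(e^k,u^k,\chi^k)$ satisfies \eqref{eq:balance}
with this $\zeta$. The coefficients $K_{\chi^k}(u^k)$ are bounded and converge
locally in measure, and $\nabla u^k$ converges weakly in $L^2$. We may therefore
pass to the limit. The general case follows by density.

\subsection{Convergence of the surface energy}
Let $t$ be good, and take $\chi'=\chi(t)$ in \eqref{eq:almost}. By
\eqref{eq:lag} and \eqref{eq:strong}, $\bar e^k(t)\to e(t)$ in $L^2$. Since the
$f_i$ grow at most quadratically, the integral in \eqref{eq:almost} tends to
zero. So does the last term. Hence
$\limsup_k\Per(\chi^k(t))\le\Per(\chi(t))$. Together with Lemma~\ref{lem:lsc},
this gives
\begin{equation}\label{eq:perconv}
\Per(\chi^k(t))\to\Per(\chi(t))\qquad\text{for every good }t,
\end{equation}
and completes the proof of (i).

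\subsection{The energy inequality \eqref{eq:dissipation}}
At good times, $\E(e^k,\chi^k)\to\E(e,\chi)$ by \eqref{eq:strong} and
\eqref{eq:perconv}. Let $S^k$ and $S$ be the square roots of the symmetric parts
of $K_{\chi^k}(u^k)$ and $K_\chi(u)$. Then
$S^k\nabla u^k\rightharpoonup S\nabla u$ in $L^2(\Omega\times(s,t))$. Thus the
dissipation in \eqref{eq:discdiss} is lower semicontinuous, and (iv) follows.

\subsection{Passage to the limit in the Euler--Lagrange equation}
Let $t$ be good. By \eqref{eq:lag}, there is a subsequence, depending on $t$,
along which $\bar u^k(t)\rightharpoonup u(t)$ in $\V$. By Lemma~\ref{lem:EL},
\eqref{eq:strong} and \eqref{eq:perconv}, the pairs $(\bar u^k(t),\chi^k(t))$
satisfy the assumptions of Theorem~\ref{thm:closure}. Hence $(u(t),\chi(t))$
satisfies the Gibbs--Thomson law. If there are no exceptional directions, the
stress has the form \eqref{eq:rankone}. The vector
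$z=(\varphi(\nu)\Id-T)^\top\nu$ is measurable, and \eqref{eq:GTvector} follows.
This proves (iii).

\subsection{Attainment of the initial data}
Under the assumptions of (v), Lemma~\ref{lem:energy} gives
$\D(\chi_n,\chi_{n-1})<r$ for all $n$. We claim that there is $t_*>0$ such that
$\D(\chi^k(t),\chi_0)\le r$ for all $t<t_*$ and all large $k$. Otherwise, along
a subsequence, the first times $s_k$ at which this bound fails tend to $0$. At
these times, $r<\D(\chi^k(s_k),\chi_0)\le2r$. A further subsequence of
$\chi^k(s_k)$ converges to some $\chi_*$ with $r\le\D(\chi_*,\chi_0)\le2r$. By
Lemma~\ref{lem:weak}, $e^k(s_k)\rightharpoonup e_0$. Lemma~\ref{lem:lsc} and
\eqref{eq:discdiss} then give $\E(e_0,\chi_*)\le\E_0$, a contradiction.

Now let $s_l\to0$ be good times. Every subsequence has a further subsequence
along which $\chi(s_l)\to\chi_*$, and $\D(\chi_*,\chi_0)\le r$ by the claim.
Along it, (iv) and \eqref{eq:lscE} give
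\[
\E(e_0,\chi_*)+\frac\kappa2\limsup_l\|e(s_l)-e_0\|^2\le\E_0 .
\]
Hence $\chi_*=\chi_0$ and $e(s_l)\to e_0$ in $L^2$. This proves (v). \qed

\section{Proof of Theorem~\ref{thm:closure}: Stability of the Gibbs--Thomson law}
\label{sec:closure}
We first show that a stress carried by a hypersurface must be tangential if it
is balanced by bulk forces.

\begin{lemma}\label{lem:tangent}
Let $\chi\in\X$ and $T\in L^\infty(\Gamma;\R^{d\times d})$. Suppose that there
are $F\in L^1(\Omega;\R^d)$ and $G\in L^1(\Omega)$ such that
\[
\int_\Gamma T:\nabla\xi\dH=\int_\Omega(F\cdot\xi+G\Div\xi)\dx
\qquad\text{for all }\xi\in C^1_c(\Omega;\R^d).
\]
Then $T\nu=0$ $\Hd$-a.e.\ on $\Gamma$.
\end{lemma}

\begin{proof}
The set $\Gamma$ is rectifiable and has finite measure. Thus $\Hd$-a.e.\
$x\in\Gamma$ is a Lebesgue point of $T$ at which $\Gamma$ has the approximate
tangent plane $\nu(x)^\perp$. Since $F$ and $G$ are integrable, we also have
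\[
\rho^{1-d}\int_{B_\rho(x)}(|F|+|G|)\dd y\to0\qquad\text{as }\rho\to0
\]
for $\Hd$-a.e.\ $x$; see \cite[Section 2.4.3]{EvansGariepy}. Fix such a point,
and test with $\xi(y)=\rho^{2-d}\eta((y-x)/\rho)$, where
$\eta\in C^1_c(B_1;\R^d)$. The right-hand side tends to zero as $\rho\to0$, so
\[
\int_{\nu(x)^\perp}T(x):\nabla\eta\dH=0 .
\]
Choose $\eta(y)=(y\cdot\nu(x))\beta(y)v$, with $v\in\R^d$ and a cut-off function
$\beta\ge0$ such that $\beta(0)>0$. On the plane, $\nabla\eta=\beta\,v\otimes\nu(x)$.
Hence $v\cdot T(x)\nu(x)=0$ for every $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
\emph{Step 1: The joint distribution of normals and Cahn--Hoffman vectors.}
For $a<b$, the set
$Z_{ab}=\{(p,z):|p|=1,\ z\in\partial\varphi_{ab}(p)\}$ is compact. Let
$V^k_{ab}$ be the image of $\Hd\llcorner\Gamma^k_{ab}$ under the map
$x\mapsto(x,\nu^k(x),z^k(x))$. These measures have bounded mass. Along a
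subsequence they converge weakly-$*$ to measures $V_{ab}$ on
$\overline\Omega\times Z_{ab}$.

The energy measures $\mu_{\chi^k}=\varphi(\nu^k)\Hd\llcorner\Gamma^k$ then
converge weakly-$*$ on $\overline\Omega$ to the spatial marginal $\mu$ of
$\sum_{a<b}\varphi_{ab}(p)V_{ab}$. By Lemma~\ref{lem:lsc}, $\mu\ge\mu_\chi$.
Since $\Per(\chi^k)\to\Per(\chi)$, the total masses agree, and so
$\mu=\mu_\chi$. In particular, the spatial marginal of each $V_{ab}$ is
absolutely continuous with respect to $\Hd\llcorner\Gamma$. We disintegrate
$V_{ab}=(\Hd\llcorner\Gamma)\otimes\lambda^{ab}_x$, where the $\lambda_x^{ab}$
are finite measures on $Z_{ab}$. For $\Hd$-a.e.\ $x\in\Gamma_{ij}$, with
$\nu=\nu_{ij}(x)$, the identity $\mu=\mu_\chi$ reads
\begin{equation}\label{eq:mass}
\sum_{a<b}\int\varphi_{ab}(p)\dd\lambda^{ab}_x=\varphi_{ij}(\nu).
\end{equation}
Let $\theta=\theta^{ij}$ be as in \ref{A1}. We have
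$\theta_{\chi^k}\to\theta_\chi$ in $L^1(\Omega)$, so we may pass to the limit in
the formula \eqref{eq:Dtheta} for $D\theta_{\chi^k}$. For $\Hd$-a.e.\
$x\in\Gamma_{ij}$, this gives
\begin{equation}\label{eq:barycenter}
\sum_{a<b}(\theta_a-\theta_b)\int p\dd\lambda^{ab}_x=\nu .
\end{equation}

\emph{Step 2: The normals lie in one face.}
Fix such a point $x$, and let $y\in\partial\varphi_{ij}(\nu)$. By
\eqref{eq:barycenter}, \ref{A1} and \eqref{eq:mass},
\begin{align*}
\varphi_{ij}(\nu)=\sum_{a<b}\int(\theta_a-\theta_b)\,y\cdot p\dd\lambda_x^{ab}
&\le\sum_{a<b}\int\varphi_{ij}\big((\theta_a-\theta_b)p\big)\dd\lambda_x^{ab}\\
&\le\sum_{a<b}\int\varphi_{ab}(p)\dd\lambda_x^{ab}=\varphi_{ij}(\nu).
\end{align*}
Both inequalities are therefore equalities. By \eqref{eq:nowetting}, the second
one implies $\lambda_x^{ab}=0$ for $(a,b)\ne(i,j)$. Write
$\lambda_x=\lambda^{ij}_x$ and $\varphi=\varphi_{ij}$. The first equality says
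that $y\cdot p=\varphi(p)$ holds $\lambda_x$-a.e. Letting $y$ run through a
countable dense subset of $\partial\varphi(\nu)$, we obtain
\begin{equation}\label{eq:face}
p\in C(\nu)\quad\lambda_x\text{-a.e.},\qquad
\int p\dd\lambda_x=\nu,\qquad\int\varphi(p)\dd\lambda_x=\varphi(\nu).
\end{equation}

\emph{Step 3: The limiting balance of forces.}
We have $u^k\to u$ in $L^2$, and the $\nabla\psi_i$ are Lipschitz. Hence
$\mathbf 1_{E_i^k}\nabla\psi_i(u^k)\to\mathbf 1_{E_i}\nabla\psi_i(u)$ in $L^2$
and $\psi_{\chi^k}(u^k)\to\psi_\chi(u)$ in $L^1$. Since
$\nabla u^k\rightharpoonup\nabla u$ in $L^2$, it follows that
$L(u^k,\chi^k;\xi)\to L(u,\chi;\xi)$. The surface integral in
\eqref{eq:approxGT} is the integral of a continuous function against the
measures $V^k_{ab}$. In the limit we obtain \eqref{eq:GT} with the bounded
measurable field
\begin{equation}\label{eq:limitstress}
T(x)=\varphi(\nu)\Id-\int p\otimes z\dd\lambda_x(p,z).
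\end{equation}

\emph{Step 4: The Cahn--Hoffman vectors are admissible for $\nu$.}
So far we only know that $z\in\partial\varphi(p)$, and this set may be larger
than $\partial\varphi(\nu)$. We apply Lemma~\ref{lem:tangent} with
$F=\sum_i\mathbf 1_{E_i}\nabla(\psi_i(u))$ and $G=\psi_\chi(u)$. It gives
$T\nu=0$ almost everywhere. By \eqref{eq:face} and \eqref{eq:limitstress}, this
means that
\[
\int p\,\big(\varphi(\nu)-z\cdot\nu\big)\dd\lambda_x=0 .
\]
We take the scalar product with some $y\in\partial\varphi(\nu)$. Since
$y\cdot p=\varphi(p)$ on $C(\nu)$, we get
\[
\int\varphi(p)\big(\varphi(\nu)-z\cdot\nu\big)\dd\lambda_x=0 .
\]
Here $\varphi(p)>0$, and $z\cdot\nu\le\varphi(\nu)$ because $z\in W$. Therefore
$z\cdot\nu=\varphi(\nu)$, that is, $z\in\partial\varphi(\nu)$, for
$\lambda_x$-a.e.\ $(p,z)$.

Finally, $\varphi(p)\lambda_x/\varphi(\nu)$ is a probability measure by
\eqref{eq:face}. The pair
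$\varphi(\nu)^{-1}\big(\nu,\int p\otimes z\dd\lambda_x\big)$ is the average of
$\varphi(p)^{-1}(p,p\otimes z)$ with respect to it. This pair thus lies in the
convex hull of the compact set
\[
\{(q,q\otimes z):q\in C(\nu),\ \varphi(q)=1,\ z\in\partial\varphi(\nu)\}.
\]
Writing it as a finite convex combination, we see that $T(x)$ has the form
\eqref{eq:stress}.
\end{proof}

\appendix
\section{Lower semicontinuity}
Lower semicontinuity of energies on partitions was studied in general by
Ambrosio and Braides \cite{AmbrosioBraides}. Under \ref{A1} the proof is short,
and we include it. For $\chi\in\X$ we write
$\mu_\chi=\varphi(\nu)\Hd\llcorner\Gamma$, viewed as a measure on
$\overline\Omega$.

\begin{lemma}\label{lem:lsc}
Let $\chi^k\to\chi$ in $\X$, with $\Per(\chi^k)$ bounded. Every weak-$*$ limit
point $\mu$ of $\mu_{\chi^k}$ satisfies $\mu\ge\mu_\chi$. In particular,
$\Per(\chi)\le\liminf_k\Per(\chi^k)$. If also $e^k\rightharpoonup e$ in $L^2$,
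then
\begin{equation}\label{eq:lscE}
\E(e,\chi)\le\liminf_k\Big(\E(e^k,\chi^k)-\frac\kappa2\|e^k-e\|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
For any numbers $\theta_1,\dots,\theta_N$, the structure theorem for Caccioppoli
partitions \cite[Section 4.4]{AFP} gives
\begin{equation}\label{eq:Dtheta}
-D\theta_\chi=\sum_{a<b}(\theta_a-\theta_b)\,\nu_{ab}\,\Hd\llcorner\Gamma_{ab}
\qquad\text{in }\Omega .
\end{equation}
Let $i<j$ and $\theta=\theta^{ij}$, and let $y$ belong to the Wulff shape of
$\varphi_{ij}$. By \ref{A1}, $-y\cdot D\theta_{\chi^k}\le\mu_{\chi^k}$ as
measures on $\Omega$. In the limit, $-y\cdot D\theta_\chi\le\mu$. Restricting to
$\Gamma_{ij}$, we get
$(y\cdot\nu_{ij})\Hd\llcorner\Gamma_{ij}\le\mu\llcorner\Gamma_{ij}$. Taking the
supremum over a countable dense set of $y$ gives
$\mu_\chi\llcorner\Gamma_{ij}\le\mu\llcorner\Gamma_{ij}$. Since the
$\Gamma_{ij}$ are disjoint, $\mu_\chi\le\mu$.

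For the bulk energy we use
\[
f_{\chi^k}(e^k)\ge f_{\chi^k}(e)+\nabla f_{\chi^k}(e)\cdot(e^k-e)
+\frac\kappa2|e^k-e|^2 .
\]
By dominated convergence, $f_{\chi^k}(e)\to f_\chi(e)$ in $L^1$ and
$\nabla f_{\chi^k}(e)\to\nabla f_\chi(e)$ in $L^2$. This proves
\eqref{eq:lscE}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Luckhaus}
S.~Luckhaus.
Solutions for the two-phase Stefan problem with the Gibbs--Thomson law for the
melting temperature.
\emph{European J. Appl. Math.}, 1:101--111, 1990.
\end{thebibliography}

\end{document}
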